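\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{The Center of the Partition Algebra via Tensor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Creedon's theorem that the center of a semisimple partition algebra $\A_{2k}(\delta)$ consists of the supersymmetric polynomials in the normalised Jucys-Murphy elements. Centrality comes from one identity on tensor space, and equality from one triangular matrix. A further elementary argument shows that the theorem holds for every $\delta\in\C$, semisimple or not. Creedon's criterion for blocks is a consequence.
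\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

The Jucys-Murphy elements, or JM-elements, of the group algebra $\C S_n$ are the commuting sums of transpositions
\[ X_j=\sum_{i<j}(i\;j), \qquad 1\leq j\leq n. \]
Jucys \cite{Juc74} and Murphy \cite{Mur83} proved that the symmetric polynomials in $X_1,\dots,X_n$ form the center of $\C S_n$. Other diagram algebras have JM-elements too, and there the relevant polynomials also satisfy a cancellation condition. Nazarov \cite{Naz96} constructed central elements of the Brauer algebra in this way. For the walled Brauer algebra $B_{r,s}(\delta)$, the center consists of the supersymmetric polynomials in the JM-elements. This was proved by Jung and Kim \cite{JK20} in the semisimple case, by Chavli, De Visscher, Parker, Salmon and Wilson \cite{CDPSW24} for $s=1$, and recently by Hirota \cite{Hir26} in general, using Khovanov arc algebras.

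\subsection*{The Partition Algebra}

The partition algebras of Martin and Jones form a chain $\A_0(\delta)\subset\A_1(\delta)\subset\cdots$. Their JM-elements $L_j$ were introduced by Halverson and Ram \cite{HR05} and described recursively by Enyang \cite{Eny13}. Put $N_j=L_j-\delta/2$, and let $SS_r[N]\subseteq\A_r(\delta)$ be the algebra of supersymmetric polynomials in $N_1,\dots,N_r$. Our subject is the following result.

\begin{mainthm}[Creedon \cite{Cre20}] \
\begin{itemize}
\item[(A)] For all $r\geq0$ and $\delta\in\C$ we have $SS_r[N]\subseteq Z(\A_r(\delta))$.
\item[(B)] If $\A_{2k}(\delta)$ is semisimple, then $SS_{2k}[N]=Z(\A_{2k}(\delta))$.
\end{itemize}
\end{mainthm}

In \cite{Cre20}, part (A) is a long calculation with Enyang's relations. Part (B) uses the branching graph, the eigenvalues of the $L_j$ on Gelfand-Zetlin bases, the semisimplicity criterion, and a case analysis which separates the simple modules. Brundan and Vargas \cite{BV22} later found a more conceptual source of central elements. They construct an affine partition category inside Khovanov's Heisenberg category, and transfer central elements from it to the partition category. Creedon and De Visscher \cite{CD21} obtain central elements in an affine partition algebra, defined by generators and relations.

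The proof given here needs none of these tools. It has two steps.
\begin{itemize}
\item[(1)] When $\delta=n$ is a positive integer, a supersymmetric power sum $C_{2k,m}$ in the JM-elements acts on $(\C^n)^{\otimes k}$ as the element $X_1^m+\dots+X_n^m$ of $\C S_n$. It therefore commutes with the partition algebra, for these $\delta$ and hence for all $\delta$.
\item[(2)] Suitable matrix entries of products of the $C_{2k,m}$ count factorisations into transpositions. These counts form a triangular matrix whose diagonal is positive and independent of $\delta$. So there are enough linearly independent products to fill the center.
\end{itemize}
Beyond the basic properties of tensor space and of the JM-elements, we use only Stembridge's theorem that power sums generate the supersymmetric polynomials, and the number of simple $\A_{2k}(\delta)$-modules.

Step (2) does not involve semisimplicity. By adding a direct upper bound for the dimension of the center, we obtain (B) for \emph{every} $\delta\in\C$. This was left open in \cite{Cre20}, and we know of no earlier proof. The upper bound also makes the count of simple modules unnecessary.

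Several of the ideas have precedents. The case $m=1$ of step (1) is in \cite[Section 3]{HR05}. Up to a shift, the power sums we use are among the central elements of \cite{BV22}, and step (1) may be viewed as a tensor space counterpart of that construction. Comes and Ostrik \cite{CO11} produced central elements by interpolating class sums of $S_n$. The triangularity in step (2) adapts arguments of Farahat and Higman \cite{FH59} and Murphy \cite{Mur83} for the symmetric group.

The paper is arranged as follows. Section 2 sets up tensor space and the JM-elements. Part (A) is proved in Section 3 and part (B) in Section 4, which completes the proof of Creedon's theorem. Section 5 removes the semisimplicity hypothesis and deduces the block criterion of \cite{Cre20}. The one formula that we quote for the JM-elements is checked against their recursive definition in an appendix.

\section{Definitions}

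We work over $\C$ and write $[k]=\{1,\dots,k\}$. Permutations are composed from right to left.

\subsection{The Partition Algebra $\A_r(\delta)$}\label{sec:alg}

A \emph{diagram} is a set partition of $\{1,\dots,k\}\cup\{1',\dots,k'\}$, drawn with the unprimed vertices on top. The diagrams form a basis of $\A_{2k}(\delta)$. To form the product $dd'$, stack $d$ above $d'$ and replace each component confined to the middle row by a factor $\delta$. The diagrams in which $k$ and $k'$ share a block span the subalgebra $\A_{2k-1}(\delta)$, and those having $\{k,k'\}$ as a block span a copy of $\A_{2k-2}(\delta)$. The diagrams $s_i$, $e_{2i-1}$ and $e_{2i}$ have the respective blocks
\[ \{i,(i+1)'\},\ \{i+1,i'\}; \qquad \{i\},\ \{i'\}; \qquad \{i,i+1,i',(i+1)'\}, \]
all other blocks being of the form $\{j,j'\}$.

\begin{defn}
Let $\ba,\bb$ be $k$-tuples of positive integers. Label the vertex $i$ by $a_i$ and the vertex $i'$ by $b_i$. For a diagram $d$, put $d(\ba,\bb)=1$ if the labels are constant on each block of $d$, and $d(\ba,\bb)=0$ otherwise. Extending linearly defines the \emph{entries} $z(\ba,\bb)$ of any $z\in\A_{2k}(\delta)$.
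\end{defn}

An entry depends only on which of the labels are equal. A non-zero element $z$ has a non-zero entry with labels in $[2k]$. Indeed, among the diagrams occurring in $z$ take one with the most blocks, and give its blocks distinct labels; the resulting entry is the coefficient of that diagram.

Let $\delta=n$ be a positive integer, and let $V$ be the permutation module of $S_n$, with basis $v_1,\dots,v_n$. Write $v_\ba=v_{a_1}\otimes\dots\otimes v_{a_k}$. The rule
\[ zv_\bb=\sum_{\ba\in[n]^k}z(\ba,\bb)\,v_\ba \]
is the usual action of $\A_{2k}(n)$ on $V^{\otimes k}$, and it commutes with the diagonal action of $S_n$ (see \cite{Jon94} or \cite[Section 3]{HR05}). By the previous paragraph it is faithful for $n\geq2k$. The subalgebra $\A_{2k-2}(n)$ acts on the first $k-1$ factors, and $\A_{2k-1}(n)$ preserves each subspace $V^{\otimes(k-1)}\otimes v_a$. The element $s_i$ swaps factors $i$ and $i+1$, the element $e_{2i-1}$ replaces the $i$-th factor of $v_\bb$ by $u=v_1+\dots+v_n$, and $e_{2i}$ fixes $v_\bb$ if $b_i=b_{i+1}$ and kills it otherwise.

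The structure constants of $\A_r(\delta)$ are polynomials in $\delta$, as are the coefficients of all the elements constructed below. An identity between such elements, or between their entries, therefore holds for all $\delta$ once it holds for all large integers $\delta=n$. We refer to this as \emph{interpolation}.

\subsection{The Jucys-Murphy Elements}

The JM-elements $L_j\in\A_j(\delta)$ commute with each other, and their coefficients are polynomials in $\delta$ \cite{HR05, Eny13}. Along with $N_j=L_j-\delta/2$, we use the normalisation of \cite[Section 2.3]{CD21}:
\[ Y_{2i-1}=\delta-1-L_{2i-1}, \qquad Y_{2i}=L_{2i}-1, \qquad\text{so that}\qquad Y_j=(-1)^jN_j+\tfrac{\delta}{2}-1. \]
For $a\in[n]$ let $T_a=\sum_{b\neq a}(a\;b)\in\C S_n$. The next lemma describes the JM-elements on tensor space. By interpolation it determines them, so it could serve as their definition. A verification is given in the appendix.

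\begin{lem}[{\cite[Section 5]{Eny13}}]\label{Action}
Let $\delta=n$, $w\in V^{\otimes(i-1)}$ and $a\in[n]$. Then
\[ Y_{2i-1}(w\otimes v_a)=(T_aw)\otimes v_a, \qquad Y_{2i}(w\otimes v_a)=T_a(w\otimes v_a). \]
\end{lem}

Iterating the first formula, and using in the second that $Y_{2i}$ commutes with $T_a$, we get for all $m\geq1$
\begin{equation}\label{Powers}
Y_{2i-1}^m(w\otimes v_a)=(T_a^mw)\otimes v_a, \qquad Y_{2i}^m(w\otimes v_a)=T_a^m(w\otimes v_a).
\end{equation}

\section{Central Subalgebra}

In this section we choose generators for $SS_r[N]$ and show that they act on tensor space through the symmetric group.

\subsection{Supersymmetric Polynomials}

A polynomial in $x_1,\dots,x_r$ is \emph{supersymmetric} if it is symmetric in the odd indexed variables, symmetric in the even indexed variables, and (for $r\geq2$) becomes independent of $y$ on substituting $x_1=y$, $x_2=-y$. Stembridge \cite{Ste85} proved that the supersymmetric polynomials are generated, as a unital algebra, by
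\[ q_m=\sum_{j\text{ odd}}x_j^m-\sum_{j\text{ even}}(-x_j)^m, \qquad m\geq1. \]

\begin{defn}
For $m\geq1$, let $\beta_m$ be the polynomial with $\beta_m(n)=0^m+1^m+\dots+(n-1)^m$ for all positive integers $n$. Put
\[ C_{r,m}=\beta_m(\delta)+\sum_{j=1}^r(-1)^jY_j^m\ \in\A_r(\delta). \]
\end{defn}

Substitute $Y_j=(-1)^jN_j+\delta/2-1$ and expand. This shows that $C_{r,m}$ equals $(-1)^{m+1}q_m(N)$ plus a linear combination of $1,q_1(N),\dots,q_{m-1}(N)$. Hence \emph{the elements $C_{r,m}$, $m\geq1$, generate $SS_r[N]$}.

\subsection{The elements $C_{r,m}$ are central in $\A_r(\delta)$}

The element $P_m=X_1^m+\dots+X_n^m$ is central in $\C S_n$ \cite{Juc74, Mur83}. Since $T_n=X_n$, the difference $P_m-T_n^m$ lies in $\C S_{n-1}$. Conjugating by $(a\;n)$, we see that $P_m-T_a^m$ is a linear combination of permutations which fix $a$.

\begin{prop}\label{Key}
Let $\delta=n$. Then $C_{2k,m}$ acts on $V^{\otimes k}$ as $P_m$. For $k\geq1$ and $a\in[n]$, the element $C_{2k-1,m}$ acts on $V^{\otimes(k-1)}\otimes v_a$ as $P_m-T_a^m$.
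\end{prop}

\begin{proof}
On the trivial module $V^{\otimes0}$ the element $X_j$ acts as $j-1$, so $P_m$ acts as $\beta_m(n)=C_{0,m}$. Let $k\geq1$ and $w\in V^{\otimes(k-1)}$. By induction and \eqref{Powers},
\[ C_{2k-1,m}(w\otimes v_a)=(P_mw-T_a^mw)\otimes v_a=(P_m-T_a^m)(w\otimes v_a), \]
where the second equality holds because the permutations involved fix $a$. Adding $Y_{2k}^m(w\otimes v_a)=T_a^m(w\otimes v_a)$ gives $C_{2k,m}(w\otimes v_a)=P_m(w\otimes v_a)$.
\end{proof}

\begin{thm}\label{Central}
For all $r\geq0$ and $\delta\in\C$ we have $SS_r[N]\subseteq Z(\A_r(\delta))$.
\end{thm}

\begin{proof}
Let $r$ be $2k$ or $2k-1$, and let $d\in\A_r(\delta)$ be a diagram. We must show that $dC_{r,m}=C_{r,m}d$. By interpolation we may take $\delta=n\geq2k$ and check this on $V^{\otimes k}$, where $d$ commutes with $\C S_n$. If $r=2k$, then $C_{r,m}$ acts as an element of $\C S_n$. If $r=2k-1$, the same is true on each subspace $V^{\otimes(k-1)}\otimes v_a$, and $d$ preserves these subspaces.
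\end{proof}

\section{Semisimple Case}

Fix $k\geq1$, the case $k=0$ being trivial. Let $\Lambda_{\leq k}$ be the set of integer partitions of size at most $k$, including $\emptyset$. We order it by size, then by number of parts, breaking the remaining ties arbitrarily. For $\nu=(\nu_1,\nu_2,\dots)\in\Lambda_{\leq k}$ put
\[ C_\nu=C_{2k,\nu_1}C_{2k,\nu_2}\cdots\ \in SS_{2k}[N], \qquad C_\emptyset=1. \]
We will show that these elements are linearly independent for every $\delta$.

\subsection{A Triangular Matrix}

Let $\mu\in\Lambda_{\leq k}$ have size $h$ and $\ell$ parts. As $h+\ell\leq2k$, we may fix disjoint intervals $I_1,\dots,I_\ell\subseteq[2k]$ with $|I_i|=\mu_i+1$. Let $b_1,\dots,b_h$ be the points that remain when the largest point of each interval is discarded. For $n\geq2k$, we say that $g\in S_n$ \emph{follows} $\mu$ if $g(b_j)=b_j+1$ for all $j\in[h]$.

\begin{ex}
For $\mu=(2,1)$ take $I_1=\{1,2,3\}$ and $I_2=\{4,5\}$. Then $g$ follows $\mu$ when it sends $1\mapsto2\mapsto3$ and $4\mapsto5$.
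\end{ex}

Form the $k$-tuples $\bb=(b_1,\dots,b_h,1,\dots,1)$ and $\ba=(b_1+1,\dots,b_h+1,1,\dots,1)$, and define a linear functional on $\A_{2k}(\delta)$ by
\[ \theta_\mu(z)=(z\,e_{2h+1}e_{2h+3}\cdots e_{2k-1})(\ba,\bb). \]
When $\delta=n\geq2k$, this is the coefficient of $v_\ba$ in $z(v_{b_1}\otimes\dots\otimes v_{b_h}\otimes u^{\otimes(k-h)})$. The vector $u$ is fixed by $S_n$. So if $z$ acts as $\sum_g c_g\,g\in\C S_n$, then $\theta_\mu(z)$ is the sum of the $c_g$ over all $g$ that follow $\mu$.

\begin{lem}\label{Triangular}
If $\nu$ precedes $\mu$, then $\theta_\mu(C_\nu)=0$. Moreover, $\theta_\mu(C_\mu)$ is a positive integer independent of $\delta$.
\end{lem}

\begin{proof}
By interpolation it suffices to prove this for the integers $\delta=n\geq2k$. Then $C_\nu$ acts as $P_{\nu_1}P_{\nu_2}\cdots$, by Proposition \ref{Key}. Expand this product as a sum of words in transpositions. Each word has one \emph{segment} for each part $\nu_i$, namely a term of $X_j^{\nu_i}$ for some $j$. The number $\theta_\mu(C_\nu)$ counts the words whose product follows $\mu$.

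Suppose that $\nu$ precedes or equals $\mu$, and take such a word. Regard its $|\nu|$ transpositions as the edges of a multigraph $\Gamma$ on $[n]$. Each $I_i$ lies in one cycle of the product, hence in one component of $\Gamma$. Therefore
\[ n-|\nu|\ \leq\ \#\{\text{components of }\Gamma\}\ \leq\ n-|\mu|. \]
Since $|\nu|\leq|\mu|$, both are equalities. Thus $\Gamma$ is a forest whose components, apart from isolated points, are exactly the $I_i$, and $I_i$ carries $\mu_i$ edges. The edges of a segment share a vertex, so they lie in a single $I_i$. Hence $\mu$ is obtained from $\nu$ by merging parts. As $\nu$ has no more parts than $\mu$, we get $\nu=\mu$. This proves the first claim.

It also shows that the words counted by $\theta_\mu(C_\mu)$ involve only points of $[2k]$, so their number does not depend on $n$. There is at least one such word: if $I_i=\{p,\dots,q\}$, take the $i$-th segment to be $(q-1\;\,q)\cdots(p+1\;\,q)(p\;\,q)$, which sends $p\mapsto p+1\mapsto\dots\mapsto q$.
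\end{proof}

\begin{cor}\label{Independent}
For every $\delta\in\C$, the elements $C_\nu$ with $\nu\in\Lambda_{\leq k}$ are linearly independent.
\end{cor}

\begin{proof}
The square matrix $(\theta_\mu(C_\nu))$ is triangular with non-zero diagonal.
\end{proof}

\subsection{The Center}

\begin{thm}\label{Semisimple}
If $\A_{2k}(\delta)$ is semisimple, then $SS_{2k}[N]=Z(\A_{2k}(\delta))$.
\end{thm}

\begin{proof}
The simple modules are indexed by $\Lambda_{\leq k}$ (see \cite{Mar96} or \cite[Theorem 2.24]{HR05}), so the center has dimension $|\Lambda_{\leq k}|$. By Theorem \ref{Central} and Corollary \ref{Independent}, $SS_{2k}[N]$ is a subspace of the center of at least this dimension.
\end{proof}

\section{Non-semisimple Case}

Semisimplicity was used only to bound the dimension of the center. We now prove that bound for arbitrary $\delta$, without representation theory, and then turn to blocks.

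\subsection{The Center for Arbitrary $\delta$}

Write $\bb^c$ for the tuple $\bb$ with its last coordinate replaced by $c$.

\begin{lem}\label{Rules}
Let $k\geq2$, $\delta\in\C$ and $z\in\A_{2k}(\delta)$.
\begin{itemize}
\item[(1)] If $z$ is central, then $z(\ba,\bb)$ is unchanged when the same permutation is applied to the coordinates of $\ba$ and of $\bb$.
\item[(2)] If $b_{k-1}=b_k$, then $(ze_{2k-2})(\ba,\bb)=z(\ba,\bb)$. If $a_{k-1}=a_k$, then $(e_{2k-2}z)(\ba,\bb)=z(\ba,\bb)$.
\item[(3)] If $B$ is the set of labels occurring in $\ba$ or $\bb$, and $c_0\notin B$, then
\[ (ze_{2k-1})(\ba,\bb)=\sum_{c\in B}z(\ba,\bb^c)+(\delta-|B|)\,z(\ba,\bb^{c_0}). \]
\end{itemize}
\end{lem}

\begin{proof}
Conjugation by $s_i$ interchanges columns $i$ and $i+1$ of a diagram, which gives (1). For (2) and (3) we may assume that $z$ is a diagram and, by interpolation, that $\delta=n$ exceeds all the labels. Then (2) is clear from the action of $e_{2k-2}$. The left side of (3) is $\sum_{c=1}^nz(\ba,\bb^c)$, in which the $n-|B|$ terms with $c\notin B$ are equal.
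\end{proof}

\begin{prop}\label{Upper}
For every $\delta\in\C$ we have $\dim Z(\A_{2k}(\delta))\leq|\Lambda_{\leq k}|$.
\end{prop}

\begin{proof}
For $k=1$ the whole algebra has dimension $2=|\Lambda_{\leq1}|$. Let $k\geq2$, and let $e$ be the idempotent $e_{2k-2}$. The algebra $e\A_{2k}(\delta)e$ is spanned by the diagrams which join $k-1$ to $k$ and $(k-1)'$ to $k'$. Deleting the vertices $k$ and $k'$ identifies it with $\A_{2k-2}(\delta)$. So $z\mapsto ze$ is a linear map $Z(\A_{2k}(\delta))\to Z(\A_{2k-2}(\delta))$. By induction, it suffices to show that the dimension of its kernel is at most the number of partitions of $k$.

Let $z$ be central with $ze=0$. Attach to $(\ba,\bb)$ the directed multigraph $G(\ba,\bb)$ whose vertices are the labels that occur and whose edges are $b_i\to a_i$ for $i\in[k]$. By Lemma \ref{Rules}(1), the entry $z(\ba,\bb)$ depends only on the isomorphism type of this graph. By (1) and (2), it vanishes if $\ba$ or $\bb$ has a repeated coordinate. In all other cases $G(\ba,\bb)$ is a disjoint union of directed paths and cycles, loops included. The unions of paths alone are classified by their path lengths, that is, by the partitions of $k$. It is therefore enough to show that if $z$ vanishes on these graphs, then $z=0$.

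We show that $z(\ba,\bb)=0$ by induction on the number of cycles in $G(\ba,\bb)$. If there is a cycle, we may assume that it contains the edge $b_k\to a_k$. Since $e_{2k-1}ee_{2k-1}=e_{2k-1}$, we have $ze_{2k-1}=e_{2k-1}(ze)e_{2k-1}=0$. So Lemma \ref{Rules}(3) expresses $z(\ba,\bb)$ as a linear combination of entries $z(\ba,\bb^c)$ with $c\neq b_k$. If $c$ is one of $b_1,\dots,b_{k-1}$, this entry is zero. Otherwise $c$ is not on the cycle. The new edge $c\to a_k$ then leads along the old cycle to $b_k$, which no longer has an outgoing edge. Hence $G(\ba,\bb^c)$ has one cycle fewer than $G(\ba,\bb)$, and $z(\ba,\bb^c)=0$ by induction.
\end{proof}

Theorem \ref{Central}, Corollary \ref{Independent} and Proposition \ref{Upper} together give the following.

\begin{thm}\label{All}
For every $\delta\in\C$ we have $Z(\A_{2k}(\delta))=SS_{2k}[N]$, and $\{C_\nu \mid \nu\in\Lambda_{\leq k}\}$ is a basis of this algebra.
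\end{thm}

\subsection{Blocks}

Here we use some standard representation theory, for which see \cite{Mar96, DW00, BDO15}. For each $\lambda\in\Lambda_{\leq k}$ there is a cell module $\Delta^\lambda(\delta)$, on which the diagrams act by matrices polynomial in $\delta$. The simple modules are the heads $D^\lambda$ of the cell modules, with $\lambda=\emptyset$ omitted when $\delta=0$. For $n\geq2k$, Schur-Weyl duality gives
\[ V^{\otimes k}\cong\bigoplus_{\lambda\in\Lambda_{\leq k}}S^{\lambda[n]}\otimes\Delta^\lambda(n), \qquad \lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots), \]
where $S^\rho$ is the Specht module. Finally, $P_m$ acts on $S^\rho$ as $\sum_{x\in\rho}c(x)^m$, where the content $c(x)$ of a box is its column index minus its row index \cite{Juc74}. Following \cite{Cre20}, put
\[ \lambda(t)=\frac{\prod_{i=0}^{|\lambda|-1}\big(1+(i-\frac{\delta}{2})t\big)}{\prod_{x\in\lambda}\big(1+(\frac{\delta}{2}-c(x))t\big)}. \]

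\begin{cor}[{\cite[Section 5]{Cre20}}]
The simple modules $D^\lambda$ and $D^\mu$ lie in the same block if and only if $\lambda(t)=\mu(t)$.
\end{cor}

\begin{proof}
The contents of $\lambda[n]$ are $0,1,\dots,n-|\lambda|-1$ together with $c(x)-1$ for $x\in\lambda$. By Proposition \ref{Key} and interpolation, for any polynomial $f$ the element $\sum_{j=1}^{2k}(-1)^jf(Y_j)$ therefore acts on $\Delta^\lambda(\delta)$ as the scalar
\[ \sum_{x\in\lambda}f(c(x)-1)-\sum_{i=0}^{|\lambda|-1}f(\delta-1-i). \]
Taking $f(y)=-(\delta/2-1-y)^m$, we find that $q_m(N)$ acts on $D^\lambda$ as $\sum_i(i-\delta/2)^m-\sum_x(\delta/2-c(x))^m$. This is the coefficient of $(-1)^{m-1}t^m/m$ in $\log\lambda(t)$. By Theorem \ref{All} the $q_m(N)$ generate the center. So $\lambda(t)=\mu(t)$ exactly when $D^\lambda$ and $D^\mu$ have the same central character, that is, when they lie in the same block.
\end{proof}

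\appendix

\section{Enyang's Recursion}

For the reader's convenience we check Enyang's formulae (Lemma \ref{Action}) against the definition used in \cite[Section 2.2]{Cre20}. Write $R_i=\delta-L_{2i-1}$. That definition starts from $R_1=\delta$, $L_2=e_1$, $\sigma_3=s_1$, and continues with
\begin{align*}
L_{2i+2}&=s_iL_{2i}s_i-s_iL_{2i}e_{2i}-e_{2i}L_{2i}s_i+e_{2i}L_{2i}e_{2i+1}e_{2i}+\sigma_{2i+1} && (i\geq1),\\
R_{i+1}&=s_iR_is_i+L_{2i}e_{2i}+e_{2i}L_{2i}-R_ie_{2i}-s_i\sigma_{2i+1} && (i\geq1),\\
\sigma_{2i+1}&=s_{i-1}s_i\sigma_{2i-1}s_is_{i-1}+s_ie_{2i-2}L_{2i-2}s_ie_{2i-2}s_i+e_{2i-2}L_{2i-2}s_ie_{2i-2}\\
&\qquad-s_ie_{2i-2}L_{2i-2}s_{i-1}e_{2i}e_{2i-1}e_{2i-2}-e_{2i-2}e_{2i-1}e_{2i}s_{i-1}L_{2i-2}e_{2i-2}s_i && (i\geq2).
\end{align*}
We have written $s_i\sigma_{2i+1}$ for Enyang's $\sigma_{2i}$. By the braid relation, his recursion for $\sigma_{2i}$ is the last one above multiplied on the left by $s_i$.

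Let $\delta=n$. Abbreviate $w\otimes v_a\otimes v_b$ to $[w,a,b]$, and similarly for other lengths. Put $(a\;a)=1$ and $\tau=(a\;b)$, and let $\varepsilon_{ab}$ be $1$ if $a=b$ and $0$ otherwise. With sums over $c\in[n]$, we claim that for $w\in V^{\otimes(i-1)}$
\[ L_{2i}[w,a]=\sum_c[(a\;c)w,c], \qquad R_i[w,a]=\sum_c[(a\;c)w,a], \qquad \sigma_{2i+1}[w,a,b]=[\tau w,b,a]. \]
Removing the terms $c=a$ from the first two formulae gives Lemma \ref{Action}. The claim is clear for $i=1$. Inductively, evaluating the five terms of each recursion in order gives
\begin{align*}
L_{2i+2}[w,a,b]&=\sum_c[(b\;c)w,a,c]-\varepsilon_{ab}\sum_c[(a\;c)w,a,c]-[\tau w,a,a]+\varepsilon_{ab}\sum_c[(a\;c)w,c,c]+[\tau w,b,a],\\
R_{i+1}[w,a,b]&=\sum_c[(b\;c)w,a,b]+\varepsilon_{ab}\sum_c[(a\;c)w,c,a]+[\tau w,b,b]-\varepsilon_{ab}\sum_c[(a\;c)w,a,a]-[\tau w,a,b],\\
\sigma_{2i+1}[w,x,a,b]&=[\tau w,x,b,a]+\varepsilon_{xb}[\tau w,a,b,a]+\varepsilon_{xa}[\tau w,b,b,a]-\varepsilon_{xa}[\tau w,a,b,a]-\varepsilon_{xb}[\tau w,b,b,a],
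\end{align*}
where $w\in V^{\otimes(i-2)}$ in the last line. Whether or not $a=b$, the right sides are respectively
\[ \sum_c[(b\;c)w,(b\;c)a,c], \qquad \sum_c[(b\;c)w,(b\;c)a,b], \qquad [\tau w,\tau x,b,a], \]
as claimed.

\end{document}
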